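# An exact local area law for entanglement entropy in quantum black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the ground state entanglement entropy of a nonminimally coupled scalar field, discretised on spherical shells, in quantum and regular black hole spacetimes. We prove that the entropy is a strictly decreasing and convex function of the effective squared mass on every shell. For a smooth, nonnegative effective squared mass, the entropy of a sphere of radius $\rho$ is $\rho^2\sigma(m^2+\xi R(\rho))$, up to a relative error $O(\rho^{-2}\ln\rho)$ that is uniform in the mass and in the infrared cutoff. We obtain $\sigma$ in closed form. In particular, Srednicki's coefficient is exactly $(4\ln2-1)/6$. In the quantum-corrected Schwarzschild metric, the entropy deficit with respect to minimal coupling tends to zero with the radius. In the core of a coherent quantum black hole it instead grows logarithmically, up to the Compton length of the field. We finally compare these results with Hayward and corrected-Hayward spacetimes.

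## I. Introduction

The vacuum of a quantum field is entangled across any surface, and the associated entropy grows like the area of that surface [1, 2]. The resemblance to the Bekenstein–Hawking formula led to an extension of Srednicki's radial lattice to static, spherically symmetric backgrounds [3]. A coupling to the scalar curvature then acts as a position-dependent mass, which can spoil the area scaling [4].

Belfiglio, Luongo, Mancini and Tomasi [5] examined this effect in two quantum black hole metrics. On lattices of sixty shells they found the entropy to be suppressed near the origin. In the first metric the entropy rejoined the minimally coupled curve at larger radii. In the second an offset remained, which they attributed to the limited size of the lattice. Later numerical studies treated horizons and gravitational collapse [6].

Even in flat space, analytic control of this model is limited. The massless area coefficient, $0.295431$, is known from a fit [7]. Its dependence on a constant mass is known from an inverse mass expansion [8] and from numerical work [9]. At zero mass the third-order expansion gives only $0.268$ [9]. The rigorous results of Refs. [10] for harmonic lattices bound the entropy without determining the coefficient.

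The homogeneous infinite chain, on the other hand, was solved by Peschel and Chung [11], and its entropy is known to decrease with the mass [12]. Integrating a one-dimensional entropy over transverse momenta is a standard method for planar surfaces [13], and a related scaling ansatz has been used for spheres [14]. We build on these ideas. What they leave open is the effect of inhomogeneity. Every radial chain is inhomogeneous, and for low angular momenta the correlation length can be as large as the sphere.

In this work we control that effect. We write the entropy of any chain in terms of a positive sum over trajectories, using the determinant formula of Karlin and McGregor [15]. This gives a comparison principle for arbitrary mass profiles, and then a local area law with a logarithmic remainder. The area coefficient can be integrated exactly. To our knowledge these three results are new, and the last two are new also in flat space. We use them to show that the two quantum metrics of Ref. [5] behave differently at large radii.

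Sec. II introduces the model and states the general results. Sec. III applies them to black holes. Sec. IV discusses their range of validity, and Sec. V concludes. Appendices A–D contain the proofs of the general results. We use Planck units and unit lattice spacing. The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

## II. Theoretical set up

Consider a finite chain with Hamiltonian $\frac12(\pi^T\pi+\phi^TK\phi)$. The matrix $K$ is positive definite and tridiagonal, with $K_{jj}=a_j$ and $K_{j,j+1}=-b_j<0$. We divide the sites into the inside $I=\{j\le n\}$ and the outside $O=\{j>n\}$.

Let $X=K^{-1/2}$ and $P=K^{1/2}$, and denote their blocks by subscripts. Define

$$
\Lambda=X_IP_I-1=-X_{IO}P_{OI},\qquad Z_t(K)=\det(1+t\Lambda),\quad t\ge1 . \tag{1}
$$

The determinant is unchanged if $I$ and $O$ are exchanged. If $\nu^2\ge1$ runs over the eigenvalues of $X_IP_I$, the ground state entanglement entropy is [1, 13]

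$$
S(K)=\sum_\nu\Big[\tfrac{\nu+1}2\ln\tfrac{\nu+1}2-\tfrac{\nu-1}2\ln\tfrac{\nu-1}2\Big]
=\int_1^\infty\frac{\ln Z_t(K)\,dt}{4t^{3/2}\sqrt{t-1}} . \tag{2}
$$

The second form follows by writing the bracket as $\frac12\int_0^1\ln\frac{\nu^2-z^2}{1-z^2}\,dz$ and setting $t=1/(1-z^2)$.

### A. The discretised field

For the metric $ds^2=f\,dt^2-dr^2/f-r^2d\Omega^2$, the field Hamiltonian at fixed Lemaître time splits into radial chains, one for each spherical harmonic [3, 5]. Their coupling matrices are defined by

$$
\phi^TK_L\phi=\sum_{j=1}^N\Big[\big(j+\tfrac12\big)^2\Big(\frac{\phi_{j+1}}{j+1}-\frac{\phi_j}j\Big)^2+m_j^2\phi_j^2\Big],
\qquad m_j^2=\frac L{j^2}+V(j), \tag{3}
$$

with $\phi_{N+1}=0$. Here $V(r)=m^2+\xi R(r)$ is the effective squared mass. The total entropy of the sphere of radius $\rho=n+\frac12$ is

$$
\mathcal S=\sum_{l\ge0}(2l+1)\,S(K_{L_l}),\qquad L_l=l(l+1). \tag{4}
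$$

It is useful to allow every real $L\ge0$ in Eq. (3). For $j\ge2$ the matrix entries are

$$
a_j=2+U(j),\qquad b_j=1+\frac1{4j(j+1)},\qquad U(r)=\frac{L+1/2}{r^2}+V(r). \tag{5}
$$

Replacing $(j+\frac12)^2$ by the smaller number $j(j+1)$ turns the gradient term into $\sum_{j=0}^N(\phi_{j+1}-\phi_j)^2$, with $\phi_0=0$. Hence, for $V\ge0$,

$$
K_L\ge-\nabla^2, \tag{6}
$$

where $\nabla^2$ is the lattice Laplacian with Dirichlet ends.

### B. A comparison principle

**Theorem 1.** *For every chain as above, $S(K)$ and $\ln Z_t(K)$ are strictly decreasing in each $a_j$, increasing in each $b_j$, and jointly convex in the $a_j$. They do not increase when sites are deleted from either end of the chain.*

The proof is in Appendix A. In particular, if $\xi R\ge0$ on the lattice and is not identically zero, the deficit

$$
\Delta\mathcal S=\mathcal S|_{\xi=0}-\mathcal S
$$

is strictly positive at every radius. It is also increasing and concave in the strength of the coupling. The suppression seen in Ref. [5] thus holds for all such profiles and all lattice sizes.

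### C. The local area law

Let $H_x$ be the infinite chain with $a_j=2+x$ and $b_j=1$, where $x>0$. Define $k\in(0,1)$ by

$$
x=(1-k)^2/k,\qquad k'^2=1-k^2 . \tag{7}
$$

Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $k$, and $\mathsf K',\mathsf E'$ those of modulus $k'$.

Peschel and Chung [11] showed that the reduced state of half of this chain is a product of thermal oscillator states, with Boltzmann exponents $(2\alpha+1)\varepsilon$, $\alpha=0,1,\dots$, where $\varepsilon=\pi\mathsf K'/\mathsf K$. Equivalently,

$$
Z_t(H_x)=\prod_{\alpha\ge0}\Big[1+\frac t{\sinh^2\big((\alpha+\frac12)\varepsilon\big)}\Big]. \tag{8}
$$

The corresponding entropy is [16]

$$
s(x)=\frac{(1+k^2)\mathsf{KK}'}{6\pi}-\frac1{12}\ln\frac{4k'^2}k . \tag{9}
$$

We call $V$ *admissible at $\rho$ with constant $A$* if $V(j)\ge0$ on all shells and if, on $[\rho/2,3\rho/2]$, it is a nonnegative $C^2$ function with

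$$
r|V'|+r^2|V''|\le A\,(V+r^{-2}). \tag{10}
$$

This condition does not limit the size of $V$, and it requires no regularity away from the sphere.

**Proposition.** *There are $C$ and $\rho_0$, depending only on $A$, with the following property. If $V$ is admissible at $\rho\ge\rho_0$ and $N\ge2n$, then for every $L\ge0$*

$$
|S(K_L)-s(x)|\le\frac{C\,\theta(x)}{\rho^2},\qquad x=U(\rho),\quad\theta(x)=\frac{\ln(2+x)}{x(1+x)} . \tag{11}
$$

Summing over angular momenta gives our main result.

**Theorem 2.** *Under the same assumptions, with $v=V(\rho)$,*

$$
\Big|\frac{\mathcal S}{\rho^2\sigma(v)}-1\Big|\le\frac C{\rho^2}\ln\Big(2+\frac1{v+\rho^{-2}}\Big). \tag{12}
$$

*The coefficient is $\sigma(v)=\int_v^\infty s(x)\,dx$. With $k$ defined by $v=(1-k)^2/k$, it equals*

$$
\sigma(v)=\frac{\mathcal F(k)}{6\pi}+\frac v{12}\ln\frac{4k'^2}k+\frac{\ln(4v+16)}6-\frac{v+2}{12}, \tag{13}
$$

$$
\mathcal F(k)=\frac{2\mathsf{EE}'+k^2k'^2\,\mathsf{KK}'-k'^2\,\mathsf{KE}'-(1+k^2)\,\mathsf{EK}'}k . \tag{14}
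$$

*In particular,*

$$
\boxed{\ \sigma(0)=\frac{4\ln2-1}6=0.29543145\ldots\ } \tag{15}
$$

*Eq. (12) also holds if the lattice starts from a Dirichlet wall at any radius below $\rho/2$.*

Eqs. (13)–(15) are derived in Appendix B, and the estimates in Appendices C and D.

Eq. (15) agrees with all six digits fitted in Ref. [7]. For $m=3/2$, where $k=1/4$, Eq. (13) gives $0.1323$, which is the value reported in Ref. [9]. The limiting forms are

$$
\sigma(v)=\sigma(0)-\frac v{12}\Big(1+\ln\frac1v\Big)+o(v)\qquad(v\to0), \tag{16}
$$

$$
\sigma(v)=\frac{3+2\ln4v}{16v}+O\Big(\frac{\ln v}{v^2}\Big)\qquad(v\to\infty). \tag{17}
$$

They reproduce the universal mass logarithm of Ref. [17] and the leading term of Ref. [8]. The known term $-\frac1{90}\ln\rho$ at $V=0$ [7] shows that the order of the error in Eq. (12) cannot be lowered in general.

## III. Area law in quantum black holes

We now take $\xi>0$ and use the curvatures computed in Ref. [5]. Theorem 2 gives the entropy profile directly. The deficit at large radii needs a separate argument, because it can be as small as the error in Eq. (12).

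Let $\Sigma(L)$ be the entropy $S(K_L)$ for $V=m^2$, and set $Q_\gamma(L)=\Sigma(L)-\Sigma(L+\gamma)$ for $\gamma>0$. By Theorem 1, $\Sigma$ is decreasing and convex, so $Q_\gamma$ is positive and nonincreasing. By the Proposition, $\Sigma(\infty)=0$ and

$$
\Sigma(L)=s\Big(m^2+\frac{L+1/2}{\rho^2}\Big)+O(1), \tag{18}
$$

uniformly in $L$, $m$ and $N\ge2n$. Since $L_l-L_{l-1}=2l$, comparing sums with integrals gives

$$
\sum_l2l\,Q_\gamma(L_l)\le\int_0^\infty Q_\gamma\,dL=\int_0^\gamma\Sigma\,dL\le\sum_l(2l+2)\,Q_\gamma(L_l). \tag{19}
$$

### A. Quantum-corrected Schwarzschild metric

In the approximation used in Ref. [5], the metric of Ref. [18] has

$$
f=1-\frac{r_s}r-\frac{9\Omega_1r_s^2}{4r^4},\qquad V=m^2+\frac{r_c^6}{r^6},\qquad r_c^6=\tfrac{27}2\,\xi\Omega_1r_s^2,
$$

with $\Omega_1>0$. Condition (10) holds with $A=48$ for all values of the parameters. Therefore

$$
\mathcal S=\rho^2\,\sigma\big(m^2+r_c^6/\rho^6\big)\big[1+O(\rho^{-2}\ln\rho)\big], \tag{20}
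$$

with an absolute constant in the error. This describes the whole crossover at $\rho\sim r_c$. For a light field and $1\ll\rho\ll r_c$, Eq. (17) gives

$$
\mathcal S\simeq\frac{\rho^8}{16r_c^6}\Big[3+2\ln\frac{4r_c^6}{\rho^6}\Big].
$$

Near the origin the entropy thus scales as the fourth power of the area, up to a logarithm. Far from the origin, the minimally coupled entropy is recovered in absolute terms.

**Theorem 3.** *Fix $r_c$, and let $\rho\to\infty$ with $N/n\ge2$ bounded. Then $0<\Delta\mathcal S\le C\rho^{-3/8}$.*

*Proof.* Let $J=\lceil\sqrt\rho\,\rceil$ and $\epsilon=r_c^6/\rho^2$, so that $r_c^6/j^6\le\epsilon/j^2$ for $j>J$. Define $\tilde\Sigma$ like $\Sigma$, but with the shells $j\le J$ deleted. Theorem 1 gives $S(K_L)\ge\tilde\Sigma(L+\epsilon)$. Hence

$$
\Delta\mathcal S\le\sum_l(2l+1)\,Q_\epsilon(L_l)+\sum_l(2l+1)\,(\Sigma-\tilde\Sigma)(L_l+\epsilon).
$$

We bound the second sum with Lemma 2(c) of Appendix C, taking $d=\lfloor\rho/8\rfloor$. It is at most

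$$
C\rho^{-3/8}\sum_l(2l+1)(1+cl/\rho)^{-3d/4}\le C\rho^{-3/8}.
$$

By Eq. (19), the first sum is at most $Q_\epsilon(0)+\frac32\epsilon\Sigma(0)$, and $\epsilon\Sigma(0)=O(\rho^{-2}\ln\rho)$.

It remains to bound $Q_\epsilon(0)$. Let $K$ and $K'$ be the matrices defining $\Sigma(0)$ and $\Sigma(\epsilon)$. Hardy's inequality $-\nabla^2\ge\mathrm{diag}(1/4j^2)$ and Eq. (6) give $K\le K'\le(1+4\epsilon)K$. Thus $P\le P'$ and $X\le(1+2\epsilon)X'$. Lemma 1 of Appendix C, with $Y=2\epsilon X'$, yields $Q_\epsilon(0)\le CN\epsilon^{3/4}\le C\rho^{-1/2}$. ∎

### B. Coherent quantum black holes

The coherent state metric [19] has $f=1-\frac{2r_s}{\pi r}\mathrm{Si}(r/R_S)$, where $R_S$ is the size of the core. With $z=r/R_S$,

$$
V=m^2+\frac\gamma{2r^2}\Big(\cos z+\frac{\sin z}z\Big),\qquad\gamma=\frac{4\xi r_s}{\pi R_S}. \tag{21}
$$

As in Ref. [5], we take the lattice to lie well inside the core.

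**Theorem 4.** *Let $0\le m\le1$, $\rho\ge\rho_0$, $N\ge2n$ and $N^2\ln N\le R_S^2$. Then*

$$
\Delta\mathcal S=\frac\gamma{12}\ln\frac1{m^2+\rho^{-2}}+O(1), \tag{22}
$$

*where the remainder is bounded in terms of $\gamma$ alone.*

*Proof.* First take $V=m^2+\gamma/r^2$. The coupling then shifts $L$ to $L+\gamma$, so $\Delta\mathcal S=\sum_l(2l+1)Q_\gamma(L_l)$. By Eq. (19),

$$
\Big|\Delta\mathcal S-\int_0^\gamma\Sigma\,dL\Big|\le\sum_lQ_\gamma(L_l).
$$

Appendix B shows that $|xs'(x)|\le C$. Together with Eq. (18), this gives $Q_\gamma(0)=O(1)$. By convexity it also gives, for $L>0$,

$$
Q_\gamma(L)\le\frac{2\gamma}L\big[\Sigma(L/2)-\Sigma(L)\big]\le\frac{C\gamma}L .
$$

Hence $\sum_lQ_\gamma(L_l)=O(1)$. Eq. (22) now follows from Eq. (18), because $s(x)=-\frac1{12}\ln x+O(1)$ for bounded $x$. The remainder is uniform for bounded $\gamma$.

On the lattice, the exact potential (21) lies between $m^2+\gamma'/r^2$ and $m^2+\gamma/r^2$, where $\gamma'=\gamma(1-N^2/3R_S^2)$. Theorem 1 places its deficit between the two corresponding deficits. These differ by $O(1)$, since $(\gamma-\gamma')\ln\rho\le\gamma/3$. ∎

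For $1\ll\rho\ll1/m$ the deficit is therefore $\frac\gamma6\ln\rho+O(1)$. Beyond the Compton length it stays at $\frac\gamma6\ln(1/m)+O(1)$.

The ratio of the coupled and uncoupled entropies does approach one, as anticipated in Ref. [5]. Their difference, however, does not close on any lattice covered by the theorem. The offset observed there is not an artefact of using few shells.

### C. Comparison with regular black holes

#### 1. Hayward

For $f=1-r_sr^2/(r^3+r_sb^2)$ [20], the curvature is

$$
R=\frac{12}{b^2}\,\frac{1-z/2}{(1+z)^3},\qquad z=\frac{r^3}{r_sb^2}.
$$

On a lattice contained in $z\le1$, condition (10) holds with an absolute constant. For $z\ll1$, Theorem 2 gives an area law with the explicit slope $\sigma(m^2+12\xi/b^2)$.

#### 2. Corrected-Hayward

For $f=1-r_sr^4/(r^5+r_sb^4)$ [21], the curvature is

$$
R=\frac{30r^2}{b^4}\,\frac{1-2z/3}{(1+z)^3},\qquad z=\frac{r^5}{r_sb^4}.
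$$

Theorem 2 again applies on lattices contained in $z\le1$. For a light field with $z\ll1$, $\rho\gg1$ and $\xi\rho^2\gg b^4$, Eq. (17) gives

$$
\mathcal S\simeq\frac{b^4}{480\,\xi}\Big[3+2\ln\frac{120\,\xi\rho^2}{b^4}\Big]. \tag{23}
$$

In this regime the growth of the effective mass cancels the growth of the area, and the entropy increases only logarithmically.

## IV. Discussion on the range of validity

Our results concern the model of Refs. [3–5], that is, the ground state of the lattice Hamiltonian at fixed Lemaître time. We make no claim about other slicings or states. Like any area coefficient, $\sigma$ depends on the regulator. The coefficient $\gamma/6$ found above has a continuum counterpart: it is what one obtains by formally inserting $m^2=\gamma/\rho^2$ in the universal term of Ref. [17].

Theorem 1 holds down to the first shell. Theorems 2–4 require $\rho\ge\rho_0$, and we have not computed $\rho_0$ or $C$. We do not claim that the exponent $3/8$ in Theorem 3 is optimal.

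Finally, the curvature of the coherent and Hayward-like metrics takes negative values outside their cores. If the lattice reaches those regions, Theorem 2 applies only when the field mass keeps $V$ admissible.

## V. Conclusions and perspectives

We proved that the entanglement entropy of the discretised field is fixed, up to a logarithmic remainder, by the effective mass on the entangling sphere. The coefficient is an explicit combination of elliptic integrals, equal to $(4\ln2-1)/6$ for a massless field. A positive curvature term always lowers the entropy.

The four geometries are clearly distinguished. The quantum-corrected Schwarzschild metric has a deficit that vanishes at large radii, whereas the coherent core has one that grows logarithmically. The Hayward core changes only the slope of the area law. The corrected-Hayward core can replace it by logarithmic growth.

Two extensions seem natural. One is to allow negative effective squared masses, up to the threshold of instability. The other is to evaluate the second-order terms that Appendix D only bounds, which should give the anomaly coefficient $-1/90$ directly on the lattice.

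## Appendix A: Derivation of the comparison principle

A *history* is a finite collection of continuous-time nearest-neighbour trajectories, each ending at site $n$ or $n+1$. Let $T_j$ be the total time spent at site $j$, and $M_j$ the number of jumps across the bond $(j,j+1)$. We call a function of the couplings a *positive sum* if it has the form

$$
\int\prod_je^{-a_jT_j}\,b_j^{M_j}\,d\mathfrak m, \tag{A1}
$$

where $\mathfrak m$ is a positive measure on histories that does not depend on the couplings. Sums, products and integrals with positive weights preserve this form. We show that $Z_t$ is a positive sum.

**Factorisation at the cut.** Let $G(\omega)=(K+\omega^2)^{-1}$. Then

$$
X=\frac2\pi\int_0^\infty G\,d\omega,\qquad P=\frac2\pi\int_0^\infty(1-\omega^2G)\,d\omega. \tag{A2}
$$

Set $g^I_i=(K_I+\omega^2)^{-1}_{in}$ and $g^O_j=(K_O+\omega^2)^{-1}_{j,n+1}$. Only one bond joins $I$ to $O$, so block inversion gives, for $i\in I$ and $j\in O$,

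$$
G_{ij}=g_i^I\,\Xi\,g_j^O,\qquad\Xi=\sum_{h\ge0}b_n^{2h+1}\big(g^I_ng^O_{n+1}\big)^h .
$$

The series converges because $K+\omega^2>0$. We count each factor $b_n$ as a jump across the cut.

Choose sites $\mathbf i=(i_1>\dots>i_p)$ in $I$ and $\mathbf j=(j_1<\dots<j_p)$ in $O$. The integral form of the Cauchy–Binet formula gives

$$
\det X_{\mathbf{ij}}=\Big(\frac2\pi\Big)^p\int_{\omega_1>\dots>\omega_p>0}\det[g^I_{i_\alpha}(\omega_\beta)]\,\det[g^O_{j_\alpha}(\omega_\beta)]\prod_\beta\Xi(\omega_\beta)\,d\omega_\beta. \tag{A3}
$$

The same formula, with an extra factor $\prod_\beta\omega_\beta^2$, gives $\det(-P_{\mathbf{ij}})$.

**Positivity of the determinants.** Writing the resolvent as a Laplace transform, we have

$$
\det[g^I_{i_\alpha}(\omega_\beta)]=\int_{0<\tau_1<\dots<\tau_p}\mathcal K_p(\mathbf i;\tau)\,\det[e^{-\omega_\alpha^2\tau_\beta}]\,d^p\tau,
\qquad \mathcal K_p=\det[(e^{-\tau_\beta K_I})_{i_\alpha n}].
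$$

The last determinant under the integral does not depend on the couplings. It is positive because the kernel $e^{xy}$ is totally positive, and both $-\omega_\alpha^2$ and $\tau_\beta$ are increasing.

Now factor out $e^{-\tau_1K_I}$ and apply Cauchy–Binet. The first column of the remaining matrix is $\delta_{i'_\alpha n}$, which forces $i'_1=n$. Therefore

$$
\mathcal K_p(\mathbf i;\tau)=\sum_{\mathbf i':\,i'_1=n}\det\big(e^{-\tau_1K_I}\big)_{\mathbf{ii}'}\;
\mathcal K_{p-1}(i'_2,\dots,i'_p;\tau_2-\tau_1,\dots,\tau_p-\tau_1).
$$

The minor in this formula is the imaginary-time propagator of $p$ free fermions. Their Hamiltonian has diagonal entries $\sum_\alpha a_{i_\alpha}$. Its off-diagonal entries are $-b_j$, since a jump to an empty neighbouring site does not reorder the particles. The Dyson series of the minor is thus a sum over nonintersecting trajectories with the weights in Eq. (A1). This is the Karlin–McGregor formula [15].

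By induction, $\mathcal K_p$ is a positive sum. The same argument applies in $O$, and the case $p=1$ covers $\Xi$. Hence both minors described by Eq. (A3) are positive sums, and so is

$$
Z_t=1+\sum_{p\ge1}t^p\sum_{\mathbf i,\mathbf j}\det X_{\mathbf{ij}}\,\det(-P_{\mathbf{ij}}). \tag{A4}
$$

The term $1$ corresponds to the empty history.

**Proof of Theorem 1.** Monotonicity of $Z_t$ is evident from Eq. (A1). It is strict in $a_j$ because the term $p=1$ includes trajectories starting at $j$. Hölder's inequality shows that $\ln Z_t$ is convex in the $a_j$. Deleting sites discards exactly the histories that visit them. Eq. (2) transfers all these properties to $S$. ∎

We record two further facts. First, the construction treats $I$ and $O$ alike, so the measure is symmetric under reflection about the cut.

Second, the representation extends to $H_x$. As a finite segment grows, the entries of $X_{IO}$ and $-P_{IO}$ increase to those of the infinite chain, which are summable for $x>0$. Thus $\Lambda$ converges in trace norm, and Eq. (A1) converges monotonically to $Z_t(H_x)$.

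## Appendix B: Derivation of the area coefficient

The expansions of the elliptic integrals in Eq. (9) give

$$
s(x)=-\tfrac1{12}\ln x+o(1)\quad(x\to0),\qquad
s(x)=\frac{1+2\ln4x}{16x^2}+O\Big(\frac{\ln x}{x^3}\Big)\quad(x\to\infty).
$$

These imply Eqs. (16) and (17). The expansions are convergent series with logarithms and may be differentiated term by term. It follows that

$$
|xs'|\le C,\qquad|xs''|\le C\theta(x),\qquad\sigma(v)\asymp\frac{\ln(2+v)}{1+v}. \tag{B1}
$$

By Eq. (7), $\sigma=\int_0^k(k^{-2}-1)\,s\,dk$. The elliptic part of this integrand is a total derivative, as the moment recurrences of Ref. [22] suggest. To verify this, let $\vartheta=kk'^2\,d/dk$. Then

$$
\vartheta\mathsf K=\mathsf E-k'^2\mathsf K,\qquad\vartheta\mathsf K'=k^2\mathsf K'-\mathsf E',
$$

and both $\mathsf K$ and $\mathsf K'$ solve $\vartheta^2y=k^2k'^2y$.

Put $w_0=\mathsf{KK}'$, $w_1=\vartheta w_0$ and $w_2=(\vartheta\mathsf K)(\vartheta\mathsf K')$. These satisfy

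$$
\vartheta w_1=2k^2k'^2w_0+2w_2,\qquad\vartheta w_2=k^2k'^2w_1 .
$$

Eq. (14) can be written as $\mathcal F=-(k'^4w_0+k'^2w_1+2w_2)/k$. When it is differentiated, the terms in $w_1$ and $w_2$ cancel, leaving

$$
\frac{d\mathcal F}{dk}=(k^{-2}-1)(1+k^2)\,\mathsf{KK}' .
$$

For the logarithmic part, integration by parts shows that an antiderivative of $(k^{-2}-1)\ln(4k'^2/k)$ is

$$
\mathcal J=-x\ln\frac{4k'^2}k+x+2-2\ln(x+4).
$$

As $k\to0$,

$$
\mathcal F=\frac\pi{2k}\Big(1-\ln\frac4k\Big)+o(1),\qquad\mathcal J=\frac1k\Big(1-\ln\frac4k\Big)+4\ln2+o(1).
$$

Hence $\sigma=\mathcal F/6\pi-\mathcal J/12+\frac13\ln2$, which is Eq. (13).

As $k\to1$, we have $\mathsf E\to1$, $\mathsf E',\mathsf K'\to\pi/2$ and $k'^2\mathsf K\to0$. Thus $\mathcal F\to0$, and Eq. (15) follows.

## Appendix C: Bounds on the effect of distant shells

Define $\Phi(u)=\min(u,u^{3/4})$, so that $\ln(1+u)\le C\Phi(u)$. Note that $t^{3/4}$ is integrable against the weight in Eq. (2).

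**Lemma 1.** *Let $K$ and $K'$ be two chains with the same inside sites. Suppose that $P_I\le P'_I$ and $X_I\le X'_I+Y_I$, for a matrix $Y\ge0$ on the sites of $K'$. Let $e_\alpha$ be orthonormal eigenvectors of $K'$, with eigenvalues $\Omega_\alpha^2$. Then*

$$
\ln Z_t(K)-\ln Z_t(K')\le\sum_\alpha\ln(1+t\eta_\alpha),\qquad\eta_\alpha=\Omega_\alpha\,e_\alpha^TYe_\alpha .
$$

*The same holds with $O$ in place of $I$.*

*Proof.* The eigenvalues of $X_IP_I$ increase with either factor. Put $\Gamma=tX'_I-(t-1)(P'_I)^{-1}$. Then

$$
Z_t(K)\le\det P'_I\,\det(\Gamma+tY_I),\qquad Z_t(K')=\det P'_I\,\det\Gamma .
$$

Since $(P'_I)^{-1}\le X'_I$, we have $\Gamma\ge X'_I$. Also $(X'_I)^{-1}\oplus0\le X'^{-1}$. The ratio $Z_t(K)/Z_t(K')$ is therefore at most $\det(1+tK'^{1/4}YK'^{1/4})$. Hadamard's inequality in the basis $e_\alpha$ completes the proof. ∎

Let $K^{[d]}$ be the restriction of $K$ to the *window* $n-2d<j\le n+2d$.

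**Lemma 2.** *Let $d\ge2$. Suppose that $m_j^2\ge0$ everywhere and $m_j^2\ge x_0\ge0$ in the window, where $m_j^2=x$ for $H_x$. For a radial chain assume also $2d+1\le\rho/2$ and $N\ge2n$. Then*

$$
0\le\ln Z_t(K)-\ln Z_t(K')\le C\,\Phi\Big(t\,\frac{\ell^2}{d^2}\,(1+c\sqrt{x_0})^{-d}\Big) \tag{C1}
$$

*in each of the following cases:*

- *(a) $K$ is radial, $K'=K^{[d]}$ and $\ell=\rho$;*
- *(b) $K=H_x^{[2d]}$, $K'=H_x^{[d]}$ and $\ell=d$;*
- *(c) $K$ is radial, $K'$ is obtained by deleting the shells $j\le J$ with $J<\rho/2$, and $\ell^2=NJ$.*

*Proof.* The lower bound is Theorem 1. In cases (a) and (b) we first delete the sites $j\ge w$, where $w=n+2d+1$. For the moment, $K'$ denotes the result of this single deletion.

**Change of the resolvent.** Let $h_j(\omega)=G_{jw}/G_{ww}$. On the remaining sites, $G-G'=G_{ww}hh^T$ and $(K+\omega^2)h=0$.

Let $\chi$ equal one on $I$, decrease linearly to zero at $n+d$, and vanish beyond. By Eq. (A2), Lemma 1 applies with

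$$
Y=\frac2\pi\int_0^\infty G_{ww}\,(\chi h)(\chi h)^T\,d\omega .
$$

Subtracting $(\chi^2h)^T(K+\omega^2)h=0$ gives the identity

$$
(\chi h)^T(K'+\omega^2)(\chi h)=\sum_jb_jh_jh_{j+1}(\chi_{j+1}-\chi_j)^2. \tag{C2}
$$

**Decay of $h$.** Write $h_j=r_j\psi_j$. Take $(r_j,\beta_j)=(j,(j+\frac12)^2)$ for a radial chain and $(r_j,\beta_j)=(1,1)$ for $H_x$. The flux $F_j=\beta_j(\psi_{j+1}-\psi_j)$ satisfies

$$
F_j-F_{j-1}=r_j^2(m_j^2+\omega^2)\psi_j\qquad(j<w).
$$

We have $\psi\ge0$, and the flux is nonnegative at the left end. Hence $\psi$ is nondecreasing up to $w$.

Put $\mu^2=x_0+\omega^2$. In the window $r_i^2/\beta_j\ge1/9$, so summing the flux equation twice gives $\psi_{j+i}\ge(1+c\mu^2i^2)\psi_j$. Iterating with $i=\lceil1/\mu\rceil$ yields

$$
h_j\le C(1+c\mu)^{-d}\qquad(n\le j\le n+d). \tag{C3}
$$

**Conclusion in cases (a) and (b).** The bound $K\ge-\nabla^2$ gives $G_{ww}\le C\ell$. Eqs. (C2) and (C3) then imply

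$$
\sum_\alpha\Omega_\alpha\eta_\alpha=\mathrm{Tr}\,K'Y\le\frac{C\ell}d\int_0^\infty(1+c\mu)^{-2d}\,d\omega\le\frac{C\ell}{d^2}(1+c\sqrt{x_0})^{-d}.
$$

The chain $K'\ge-\nabla^2$ has at most $C\ell$ sites. Its ordered frequencies therefore obey $\Omega_\alpha\ge c\alpha/\ell$, for $\alpha=1,2,\dots$. By Hölder's inequality $\sum\eta_\alpha^{3/4}\le C(\sum\alpha\eta_\alpha)^{3/4}$, and so

$$
\sum_\alpha\ln(1+t\eta_\alpha)\le C\,\Phi\Big(t\sum_\alpha\alpha\eta_\alpha\Big).
$$

This is bounded by the right-hand side of Eq. (C1). The sites $j\le n-2d$ are then deleted in the same way, with $I$ and $O$ exchanged.

**Case (c).** Use the exchanged argument with $w=J$. Now $G_{ww}\le J$ and $\Omega_\alpha\ge c\alpha/N$.

For $j>J$, the quantity $h_j=b_J(K'+\omega^2)^{-1}_{j,J+1}$ is largest when $\omega$ and all $m_i^2$ vanish. In that case the flux is constant, and so

$$
h_j\le\frac{j\sum_{i=j}^N\beta_i^{-1}}{J\sum_{i=J}^N\beta_i^{-1}}\le C .
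$$

Starting the decay estimate from the site $n-2d$ gives Eq. (C3) on the sites where $\chi$ varies. The rest of the argument is unchanged. ∎

## Appendix D: Derivation of the local area law

Constants in this appendix depend only on $A$. Write $K=K_L$ and $x=U(\rho)$, and set

$$
\kappa=\min(1,\sqrt x),\qquad y=\kappa\rho,\qquad q=e^{-\varepsilon}\asymp(1+x)^{-2},
$$

$$
u=tq,\qquad p=\min(1,u),\qquad B=\big(1+\max(0,\ln u)\big)^2 .
$$

The parameter $y$ measures the radius in units of the correlation length. We will use $pB^5\le C\Phi(u)$.

By Eq. (10), $r|U'|+r^2|U''|\le(8+2A)U$. Hence, on $[\rho/2,3\rho/2]$,

$$
U\asymp x,\qquad|U'|\le Cx/\rho,\qquad|U''|\le Cx/\rho^2. \tag{D1}
$$

### 1. Histories of the homogeneous chain

Normalise the positive sum for $Z_t(H_x)$ to a probability $\mathbb P$, with expectation $\mathbb E$. Let $D$ be the largest value of $|j-\rho|$ visited by a history, with $D=0$ for the empty one. Define

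$$
\mathcal T=x\sum_jT_j+\kappa^2\sum_jM_j,\qquad\mathcal D=1+\kappa D .
$$

**Duration.** Legendre's relation gives $x\,d\varepsilon/dx=\pi^2/[2(1+k)^2\mathsf K^2]\le2\min(1,\varepsilon^2)$. Differentiating Eq. (8), and using $z\coth z\le1+z$, we find

$$
0\le-x\,\partial_x\ln Z_t(H_x)\le\frac{4\min(1,\varepsilon^2)}\varepsilon\sum_{\alpha\ge0}\big[1+(\alpha+\tfrac12)\varepsilon\big]\min(1,4ue^{-2\alpha\varepsilon})\le CpB. \tag{D2}
$$

The quantities $p$ and $B$ change only by bounded factors on $[x/2,2x]$.

Let $0<\delta\le1/8$. Inserting $e^{\delta\mathcal T}$ in Eq. (A1) changes the couplings to $a_j=2+x-\delta x$ and $b_j=e^{\delta\kappa^2}$. Since $Z_t$ is invariant under a rescaling of $K$, the result is $Z_t(H_{x'})$, with

$$
x'=(2+x-\delta x)e^{-\delta\kappa^2}-2\ge(1-4\delta)x .
$$

Eq. (D2) therefore gives

$$
\ln\mathbb E\,e^{\delta\mathcal T}\le C\delta pB. \tag{D3}
$$

For $\delta=1/(8B)$ this implies $\mathbb E[e^{\delta\mathcal T}-1]\le Cp$, and hence

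$$
\mathbb E\big[(\mathcal T+\mathcal T^2)^2e^{\mathcal T/(16B)}\big]\le CpB^4. \tag{D4}
$$

**Range.** For $\kappa d\ge8$ we have $(1+c\sqrt x)^{-d}\le Cq\,e^{-c\kappa d}$. Apply Lemma 2(b) to $d,2d,4d,\dots$ and add the bounds. This gives

$$
\mathbb P(D>2d)\le\ln Z_t(H_x)-\ln Z_t(H_x^{[d]})\le C\Phi(u)\,e^{-c\kappa d}. \tag{D5}
$$

Eq. (8) also gives $\mathbb P(D>0)=1-1/Z_t(H_x)\le Cp$. Integrating these two tail bounds, we obtain

$$
\mathbb E[\mathcal D^4;\,D>0]\le CpB^2. \tag{D6}
$$

### 2. Proof of the Proposition for large y

Suppose $y\ge y_0$, where $y_0$ is a sufficiently large constant, and take $d=\lfloor\rho/\sqrt y\rfloor$. Then $\kappa d\ge\sqrt y-1$. By Eq. (D1), in the window $m_j^2\ge x/2$ and $a_j\le2+2x$. Lemma 2(a) gives

$$
0\le\ln Z_t(K)-\ln Z_t(K^{[d]})\le C\Phi\big(uy\,e^{-c\sqrt y}\big)\le\frac{C\Phi(u)}{y^2}. \tag{D7}
$$

By Eqs. (5) and (A1),

$$
\frac{Z_t(K^{[d]})}{Z_t(H_x)}=\mathbb E[e^W;\,D<2d],\qquad W=-\sum_j\big(U(j)-x\big)T_j+\sum_jM_j\ln b_j .
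$$

Split $W=W_1+W_2$, where $W_1=-U'(\rho)\sum_j(j-\rho)T_j$. This term is odd under reflection about the cut, so

$$
\mathbb E[W_1;\,D<2d]=0 .
$$

This cancellation is what removes corrections linear in $\rho$ from the entropy.

On the event $D<2d$ we have $\mathcal D\le3\sqrt y$, and Eq. (D1) gives

$$
|W_2|\le\frac{C\mathcal T\mathcal D^2}{y^2},\qquad|W|\le\frac{C\mathcal T\mathcal D}y\le\frac{C_1\mathcal T}{\sqrt y}.
$$

We distinguish two ranges of $t$.

**(i) $B\le\sqrt y/(32C_1)$.** Here $|W|\le\mathcal T/(32B)$, and so

$$
|e^W-1-W_1|\le|W_2|+W^2e^{|W|}\le Cy^{-2}\,\mathcal D^2(\mathcal T+\mathcal T^2)\,e^{\mathcal T/(32B)} .
$$

The right-hand side vanishes on the empty history. By Cauchy–Schwarz and Eqs. (D4) and (D6), its expectation is at most $CpB^3/y^2$. Eq. (D6) also gives $\mathbb P(D>2d)\le CpB^2/y^2$.

The ratio $Z_t(K^{[d]})/Z_t(H_x)$ thus differs from one by at most $CpB^3/y^2$. In the present range this is at most $C/\sqrt y\le1/2$. The logarithm of the ratio is therefore $O(pB^3/y^2)$.

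**(ii) $B>\sqrt y/(32C_1)$.** Since $|W|\le\mathcal T/8$, Eq. (D3) bounds the logarithm of the ratio from above by $CpB$.

For the lower bound, Theorem 1 gives $Z_t(K^{[d]})\ge Z_t(H_{2x}^{[d]})$. By Eq. (D5) at $2x$ and Eq. (D2), the logarithm of the ratio is at least $-CpB-C\Phi(u)/y^2$. In this range $pB\le CpB^5/y^2$.

Combining the two ranges with Eq. (D7), we find for all $t\ge1$

$$
|\ln Z_t(K)-\ln Z_t(H_x)|\le C\,\Phi(tq)/y^2,
$$

and the same bound holds for $K^{[d]}$. Integration in Eq. (2) gives

$$
|S(K)-s(x)|\le\frac{Cq(1+\varepsilon)}{y^2}\le\frac{C\theta(x)}{\rho^2}.
$$

### 3. Proof of the Proposition for bounded y

Let $y<y_0\le\rho$. Then $1/2\le\rho^2x<y_0^2$, so it suffices to prove $S(K)=s(x)+O(1)$.

Set $K'=K+y_0^2/\rho^2$. Its potential is admissible with the same $A$, and it falls under the previous case. Using Eq. (B1), we get $S(K')=s(x)+O(1)$. Theorem 1 gives $S(K)\ge S(K')$.

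For the opposite inequality, take $d=\lfloor\rho/8\rfloor$. Lemma 2(a) with $x_0=0$ gives $S(K)\le S(K^{[d]})+C$.

Next apply Lemma 1 to $K^{[d]}$ and $K'^{[d]}$, with $Y=X-X'$. The two matrices commute, and the eigenvalues of $K^{[d]}$ are at least $c\alpha^2/\rho^2$ by Eq. (6). Hence $\eta_\alpha\le C/\alpha^2$ and $\sum_\alpha\eta_\alpha^{3/4}\le C$. It follows that

$$
S(K^{[d]})\le S(K'^{[d]})+C\le S(K')+C .
$$

This proves the Proposition. ∎

In both cases Eq. (11) holds for $K^{[d]}$ as well as for $K$. By Theorem 1 it then holds for every intermediate chain, which covers an inner wall below $\rho/2$.

### 4. Sum over angular momenta

Let $\mathcal I_l=[v+l^2/\rho^2,\;v+(l+1)^2/\rho^2]$. These intervals tile $[v,\infty)$ and have lengths $(2l+1)/\rho^2$. The midpoint $x_l$ of $\mathcal I_l$ is exactly $U(\rho)$ for $L=L_l$. Moreover $|\mathcal I_l|^2\le4x_l/\rho^2$.

If $l\ge1$ or $v\ge\rho^{-2}$, then $x\asymp x_l$ throughout $\mathcal I_l$. The midpoint rule and Eq. (B1) give

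$$
\Big|s(x_l)-\frac1{|\mathcal I_l|}\int_{\mathcal I_l}s\,dx\Big|\le\frac{C\theta(x_l)}{\rho^2}.
$$

In the remaining case, $l=0$ and $v<\rho^{-2}$, the right-hand side is of order one. The same bound then follows from $s=-\frac1{12}\ln x+O(1)$.

We now add Eq. (11) and sum over $l$. Since $\theta\asymp\theta(x_l)$ on the right half of each interval,

$$
|\mathcal S-\rho^2\sigma(v)|\le C\sum_l|\mathcal I_l|\,\theta(x_l)\le C\int_{v+1/(2\rho^2)}^\infty\theta\,dx\le C\sigma(v)\ln\Big(2+\frac1{v+\rho^{-2}}\Big).
$$

The last step uses Eq. (B1). This is Eq. (12), and the proof of Theorem 2 is complete. ∎

## References

[1] L. Bombelli, R. K. Koul, J. Lee and R. D. Sorkin, Phys. Rev. D **34**, 373 (1986).

[2] M. Srednicki, Phys. Rev. Lett. **71**, 666 (1993).

[3] S. Das, S. Shankaranarayanan and S. Sur, arXiv:0705.2070.

[4] A. Belfiglio, O. Luongo and S. Mancini, arXiv:2306.08357.

[5] A. Belfiglio, O. Luongo, S. Mancini and S. Tomasi, *Entanglement entropy in quantum black holes*, arXiv:2404.00715.

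[6] A. Belfiglio et al., arXiv:2407.03775; A. Belfiglio, O. Luongo, S. Mancini and S. Tomasi, arXiv:2502.14797.

[7] R. Lohmayer, H. Neuberger, A. Schwimmer and S. Theisen, Phys. Lett. B **685**, 222 (2010), arXiv:0911.4283.

[8] D. Katsinis and G. Pastras, arXiv:1711.02618.

[9] S. Bellucci, M. Shatnev and L. Zazunov, arXiv:2603.24158.

[10] M. B. Plenio, J. Eisert, J. Dreissig and M. Cramer, Phys. Rev. Lett. **94**, 060503 (2005); V. Beaud, J. Sieber and S. Warzel, arXiv:1812.09144.

[11] I. Peschel and M.-C. Chung, J. Phys. A **32**, 8419 (1999).

[12] R. Arias, G. Di Giulio, E. Keski-Vakkuri and E. Tonni, arXiv:2301.02117, Appendix C.

[13] P. Calabrese and J. Cardy, arXiv:hep-th/0405152; H. Casini and M. Huerta, J. Phys. A **42**, 504007 (2009).

[14] M. K. Sarkar, S. Moitra and R. Sensarma, arXiv:2308.01964.

[15] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[16] I. Peschel and V. Eisler, J. Phys. A **42**, 504003 (2009).

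[17] M. P. Hertzberg and F. Wilczek, Phys. Rev. Lett. **106**, 050404 (2011).

[18] E. Binetti, M. Del Piano, S. Hohenegger, F. Pezzella and F. Sannino, Phys. Rev. D **106**, 046006 (2022).

[19] R. Casadio, Int. J. Mod. Phys. D **31**, 2250128 (2022).

[20] S. A. Hayward, Phys. Rev. Lett. **96**, 031103 (2006).

[21] B. Knorr and A. Platania, Phys. Rev. D **106**, L021901 (2022).

[22] J. G. Wan, Adv. Appl. Math. **48**, 121 (2012).
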